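# Certifying distillable entanglement from a single many-body fidelity

Claude

*Autonomous unpublished manuscript*

**The fidelity to an ideal target state is often the only global figure of merit available for a large quantum device. It has been used as a proxy for the log negativity, but that proxy relies on an assumption about the noise, and the negativity only bounds usable entanglement from above. Here we determine how much entanglement a fidelity certifies under arbitrary noise. For every bipartite pure target, we find the minimum log negativity exactly, and the minimum distillable entanglement to within $\log_2 6<2.6$ ebits in any dimension. For random and similar volume-law targets with entanglement entropy $S$, we show that fidelity $F$ certifies $F[S+\log_2F+O(1)]$ distillable ebits per copy and no more, even at exponentially small $F$. The main tool is a distillation protocol whose cost of locating errors does not grow with the system size. It also determines the two-way quantum capacity of global depolarizing noise on any number of qubits to within one bit.**

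Shaw *et al.* [1] benchmarked a 60-atom Rydberg simulator and estimated a fidelity $F=\langle\psi|\rho|\psi\rangle\approx0.095$ between its output $\rho$ and the ideal state $|\psi\rangle$. They converted this into the entanglement proxy

$$\mathcal E_P=\mathcal E_N(\psi)+\log F,\tag{1}$$

where $\mathcal E_N(\rho)=\log\|\rho^{T_A}\|_1$ is the log negativity [2] and logarithms are base 2. They proved $\mathcal E_N(\rho)\ge\mathcal E_P$ when $|\psi\rangle$ is an eigenvector of $\rho$, and estimated corrections for particular noise models. Their assumption-free variant needs $F\gtrsim0.28$ for a random target.

Two questions remain. What can be certified when nothing is known about the noise? And how much of that entanglement can be used? The second question concerns the distillable entanglement $\mathcal E_D$, the number of Bell pairs per copy that the two halves can extract by local operations and classical communication (LOCC).

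Earlier work gives partial answers. Optimal bounds on convex entanglement measures from one expectation value can be written as optimization problems [3], and explicit bounds using only the largest Schmidt coefficient are known for convex-roof measures [4]. These do not give lower bounds on $\mathcal E_D$. For a maximally entangled target of local dimension $d$, hashing [5,6] yields about $(2F-1)\log d$, which is useless below $F=1/2$. Vollbrecht and Wolf [7] reached the optimal leading term $F\log d$ for that target as $d\to\infty$.

In this work, we treat every target and every fidelity, with errors independent of the dimension. Proofs are in the Methods.

**The exact negativity bound**

Write $|\psi\rangle=\sum_is_i|ii\rangle$ with $s_1\ge s_2\ge\dots\ge0$ and $p_i=s_i^2$. Let $S=-\sum_ip_i\log p_i$ and $S_\infty=-\log p_1$. Partial knowledge of the noise can be expressed as a bound

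$$\langle\psi|\rho^2|\psi\rangle/F\le W,\qquad F\le W\le1.\tag{2}$$

Every state satisfies this with $W=1$, and also with $W=\sqrt{\operatorname{tr}\rho^2}$. The eigenvector assumption is $W=F$. The commutator norm $\mathcal C=\|[\rho,|\psi\rangle\langle\psi|]\|_2$ used in Ref. [1] corresponds to $W=F+\mathcal C^2/2F$.

Among all states with fidelity $F$ that obey Eq. (2), we find (Theorem 1)

$$\min\mathcal E_N(\rho)=2\log_+\ \sup_{t>0}\frac{\sqrt F-\sqrt{W\sum_i(s_i-t)_+^2}}{t},\tag{3}$$

where $z_+=\max(z,0)$ and $\log_+z=(\log z)_+$. For $W=F$ this is $\max(\mathcal E_P,0)$. Choosing $t=s_1$ gives the unconditional bound $S_\infty+\log F$, obtained in Ref. [4] for the convex-roof negativity. Since Eq. (3) is attained, no better bound follows from $F$, $W$ and the target.

The eigenvector assumption can matter a great deal. For a product of identical partially entangled pairs at fixed $F<1$, the proxy exceeds the true minimum by an extensive amount (Methods).

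**Distillable entanglement from fidelity**

Our central result is that mixing cannot hide the entanglement of a pure component from LOCC. Suppose $\rho=w|\phi\rangle\langle\phi|+(1-w)\sigma$, where $\sigma$ is *any* state. Then (Theorem 2)

$$\mathcal E_D(\rho)\ge wS(\phi)-h(w)-(1-w)\log5,\tag{4}$$

$$\mathcal E_D(\rho)\ge w\,[S(\phi)+\log w-6.1],\tag{5}$$

where $h$ is the binary entropy. An inequality like Eq. (4) is known for the relative entropy of entanglement [8], which lies above $\mathcal E_D$. To our knowledge, no dimension-independent version was known for an achievable rate.

Equation (4) settles the fidelity problem up to a constant. Define

$$\mathcal E_*(F)=\min\Big\{\sum_ix_i^2\log\frac{\|x\|^2}{x_i^2}\ :\ x\ge0,\ \|x\|\le1,\ s\cdot x=\sqrt F\Big\},\tag{6}$$

with $\|\cdot\|$ the Euclidean norm. Minimizing over all states of fidelity $F$, we obtain (Theorem 3)

$$\mathcal E_*(F)-\log6\le\min\mathcal E_D\le\min\mathcal E_{\rm form}\le\mathcal E_*(F),\tag{7}$$

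where $\mathcal E_{\rm form}$ is the entanglement of formation. The same window therefore holds for every measure between these two, including the entanglement cost, distillable key and squashed entanglement.

At low fidelity, the error should shrink with $F$. From the same protocol we obtain, for every state and target,

$$\mathcal E_D(\rho)\ge F\,[S_\infty+\log F-4.8].\tag{8}$$

Now consider $N$-qubit targets with $S_\infty\ge aN$ and $V=\sum_ip_i(\log p_i+S)^2\le cN$, for constants $a,c>0$. These include typical Haar-random states cut in half and products of identical entangled pairs. For all $F\ge2^{-aN/5}$, and with no assumption on the noise,

$$\min\mathcal E_D=F\,[\,S+\log F+O(1)\,].\tag{9}$$

This is the operational counterpart of Eq. (1). The entropy replaces the pure-state negativity, and the whole expression is multiplied by $F$.

**The cost of locating errors**

The protocol tests, without measuring them, whether the Schmidt labels on the two halves agree. It compares random one-bit functions of the labels and discards a copy at the first mismatch. Each comparison is performed collectively on many copies, so it costs only the entropy of its outcome. Unequal labels are exposed after two comparisons on average, however many labels there are.

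Collective parity checks followed by discarding were introduced for Bell-diagonal states by Vollbrecht and Verstraete [9]. The constant amortized cost of testing equality is known from classical communication complexity [10]. Auxiliary entanglement has also been used to detect faulty copies in Refs. [11,12]. We combine these ideas into a bound for arbitrary states.

For an isotropic state with $F\ge1/d$, Rains' upper bound [13] is

$$\mathcal E_R=F\log d-h(F)+(1-F)\log\frac d{d-1}.\tag{10}$$

Projecting onto $K$ equal blocks and then hashing, in the manner of Ref. [7], loses about $F\log K+(1-F)(\log d)/K$. At fixed $F$, the best such loss grows as $\log\log d$. We prove that $\mathcal E_D\ge\mathcal E_R-1$ whenever $d$ is a power of two (Theorem 4). By teleportation, the same holds for the two-way quantum capacity of the depolarizing channel [5,14]. Some gap is necessary, at least for $d=2$ [15].

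As an illustration, take a flat 18-ebit target and $F=0.095$. The certified log negativity is $14.6$ ebits, whereas the minimum distillable entanglement lies between $1.07$ and $1.26$ ebits per copy.

**Outlook**

A global fidelity certifies usable entanglement even far below $F=1/2$. The two figures of merit reward different improvements: doubling $F$ adds one ebit to Eq. (1), but roughly doubles Eq. (9).

Our results take the true fidelity and the target spectrum as inputs, and do not validate any fidelity estimator. The rates refer to many independent copies and ideal local operations. The constants are not optimized, and the exact minimum of $\mathcal E_D$ remains open.

## Methods

### A. Conventions and known results

Alice and Bob hold the two subsystems, and $d\ge2$ is the smaller local dimension. Local spaces are padded when convenient. We assume $F>0$, abbreviate $|\phi\rangle\langle\phi|$ by $\phi$, and write $\Phi_M$ for the maximally entangled state of rank $M$.

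For a state $\tau$, let $I(\tau)=S(\tau_A)-S(\tau)$ be the coherent information. We extend $I$ and $\mathcal E_D$ to positive operators by $I(\lambda\tau)=\lambda I(\tau)$ and $\mathcal E_D(\lambda\tau)=\lambda\mathcal E_D(\tau)$. With this convention, applying an LOCC operation and keeping only some outcomes cannot increase $\mathcal E_D$.

We use four published results.

1. Hashing achieves $\mathcal E_D(\tau)\ge I(\tau)$ [6].
2. If $\tau\not\le\tau_A\otimes\mathbb 1$, then $\mathcal E_D(\tau)>0$ [16].
3. $\mathcal E_D\le\mathcal E_{\rm form}$ [5], and $\mathcal E_D(\rho)\le D(\rho\|\sigma)$ for every state $\sigma$ with positive partial transpose [13]. Here $D$ is the relative entropy.
4. LOCC converts $\psi$ into $\Phi_M$ with certainty if $Mp_1\le1$ [17].

### B. Bounds on the negativity

We first reduce the problem to Schmidt vectors. Let $\mathcal S(F,W)$ be the set of states with fidelity $F$ obeying Eq. (2), and let

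$$\mathcal X(F,W)=\{x\in\mathbb R_{\ge0}^d:\ \|x\|^2\le W,\ s\cdot x=\sqrt F\}.$$

Call a state of the form $\eta=\sum_{i\ne j}\eta_{ij}|ij\rangle\langle ij|$ a *mismatch state*.

**Lemma 1.** *(i) Every $\rho\in\mathcal S(F,W)$ satisfies $\rho\ge|v\rangle\langle v|$ for some vector $v$ with Schmidt coefficients $x\in\mathcal X(F,W)$.*

*(ii) For every $x\in\mathcal X(F,W)$ and every mismatch state $\eta$, the state*

$$\rho_x=\sum_{ij}x_ix_j|ii\rangle\langle jj|+(1-\|x\|^2)\eta$$

*belongs to $\mathcal S(F,W)$.*

*Proof.* Set $|v\rangle=\rho|\psi\rangle/\sqrt F$. Cauchy–Schwarz gives $|\langle z|\rho|\psi\rangle|^2\le F\langle z|\rho|z\rangle$ for all $z$, so $\rho\ge|v\rangle\langle v|$. This is the Schur complement condition also used in Ref. [1]. Moreover $\|v\|^2\le W$ and $\langle\psi|v\rangle=\sqrt F$. By von Neumann's trace inequality, the ordered Schmidt coefficients satisfy $s\cdot x\ge\sqrt F$. Scaling $v$ down gives equality.

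For (ii), $\eta|\psi\rangle=0$ gives $\rho_x|\psi\rangle=\sqrt F\sum_ix_i|ii\rangle$, which implies both conditions. ∎

**Theorem 1 (Exact negativity).** *The minimum of $\mathcal E_N$ over $\mathcal S(F,W)$ is given by Eq. (3).*

*Proof.* Take $v$ from Lemma 1, and let $|\Omega\rangle=\sum_i|ii\rangle$ in its Schmidt bases. The partial transpose of $|\Omega\rangle\langle\Omega|$ has operator norm one, so

$$\|\rho^{T_A}\|_1\ge\langle\Omega|\rho|\Omega\rangle\ge\|x\|_1^2 .$$

Also $\|\rho^{T_A}\|_1\ge1$.

Conversely, take $\rho_x$ with $(1-\|x\|^2)\eta_{ij}=\kappa x_ix_j$, where $\kappa$ is fixed by normalization. Its partial transpose has eigenvalues $x_i^2$ and $(\kappa\pm1)x_ix_j$ for $i<j$, so its trace norm is $\max(1,\|x\|_1^2)$. If $x$ has only one nonzero entry, $\rho_x$ is separable for any $\eta$ and the same formula holds. Hence $\min\mathcal E_N=2\log_+\min_{\mathcal X}\|x\|_1$.

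It remains to minimize $\|x\|_1$, a soft-thresholding problem of the kind solved in Ref. [18]. Put $z_i(t)=(s_i-t)_+$. Since $s_i\le t+z_i(t)$, every $x\in\mathcal X$ satisfies

$$\sqrt F\le t\|x\|_1+\sqrt W\|z(t)\|.\tag{11}$$

So $\min\|x\|_1$ is at least the supremum in Eq. (3). For equality, let $g$ be the multiplicity of $s_1$. There are three cases.

- If $F/W\le gs_1^2$, put $x_i=\sqrt F/(gs_1)$ for $i\le g$ and $x_i=0$ otherwise. Then $x\in\mathcal X$, and Eq. (11) is an equality at $t=s_1$.
- If $gs_1^2<F/W<1$, note that $s\cdot z(t)/\|z(t)\|$ varies continuously from $1$ to $s_1\sqrt g$ on $[0,s_1)$. Choose $t$ where it equals $\sqrt{F/W}$. Then $x=\sqrt Wz(t)/\|z(t)\|$ lies in $\mathcal X$ and saturates Eq. (11).
- If $F=W$, take $x=\sqrt Fs$ and let $t\to0$, using $\|z(t)\|=1-t\|s\|_1+O(t^2)$. ∎

To see how far the proxy can fail, keep the indices with $-\log p_i\le S+\sqrt{V/(1-F)}$. By Chebyshev's inequality they carry weight at least $F$, so they support a vector in $\mathcal X(F,1)$. Counting them gives $\min\mathcal E_N\le S+\sqrt{V/(1-F)}$. For $n$ identical partially entangled qubit pairs this is $S+O(\sqrt n)$, while $\mathcal E_P-S$ grows linearly in $n$.

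### C. An equality test with constant entanglement cost

We next construct the protocol. Fix local bases and let $\Pi=\sum_i|ii\rangle\langle ii|$.

**Lemma 2.** *For every state $\tau$, with $P=\operatorname{tr}\Pi\tau$,*

$$\mathcal E_D(\tau)\ge I(\Pi\tau\Pi)-h(P)-2(1-P).\tag{12}$$

*Proof.* Assume the right side is positive. We first allow borrowed ebits and count the net yield, then remove the loan.

*Step 1: one comparison.* Let $f$ be a binary function of the label. Consider the projective measurement of $f(i)\oplus f(j)$, and let $\epsilon$ be the probability of outcome 1. We claim that it can be implemented on $n$ copies with $n[h(\epsilon)+o(1)]$ ebits and vanishing error in trace norm.

Let $Q_z$ be the projector for the outcome string $z\in\{0,1\}^n$. Linear source coding provides a binary matrix $H$ with $n[h(\epsilon)+o(1)]$ rows, and a set $G$ of probability $1-o(1)$ on which $z\mapsto Hz$ is injective.

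For row $r$, Alice coherently adds $\sum_lH_{rl}f(i_l)$ modulo 2 to her half of a Bell pair. Bob adds $\sum_lH_{rl}f(j_l)$ to his half. Both measure that pair in the computational basis. For outcomes $a,b$, the Kraus operator on the data is $2^{-1/2}$ times the projector onto $(Hz)_r=a\oplus b$.

Together, the rows therefore measure $Hz$ projectively. On the range of $Q_G=\sum_{z\in G}Q_z$, this coincides with measuring $z$. The gentle measurement lemma gives $\|\tau^{\otimes n}-Q_G\tau^{\otimes n}Q_G\|_1\to0$, which proves the claim.

*Step 2: repeated comparisons.* Apply Step 1 with functions $f_1,f_2,\dots$, each time keeping only the copies with outcome 0. Draw $(i,j)$ with probability $\langle ij|\tau|ij\rangle$. Let $T$ be the first $k$ with $f_k(i)\ne f_k(j)$, with $T=\infty$ if there is none, and let $P_k=\Pr(T>k)$. By the chain rule, the cost per original copy is

$$\sum_{k\ge1}P_{k-1}\,h(P_k/P_{k-1})=H(T).$$

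Choose the functions independently and uniformly at random. The averaged law of $T$ gives mass $P$ to $\infty$ and mass $(1-P)2^{-k}$ to $k$. Its entropy is $h(P)+2(1-P)$, and by concavity the average of $H(T)$ is no larger.

Almost surely, finitely many of the functions separate all distinct labels. We can therefore fix a finite separating list with $H(T)\le h(P)+2(1-P)$. It leaves a fraction $P$ of the copies, each in the state $\Pi\tau\Pi/P$, up to vanishing total error. Hashing them gives the net rate in Eq. (12).

*Step 3: removing the loan.* Suppose $\tau\le\tau_A\otimes\mathbb 1$. Then $Y=\Pi\tau\Pi/P$ obeys $Y\le\Delta/P$, where $\Delta=\sum_i(\tau_A)_{ii}|ii\rangle\langle ii|$ is a state. The spectrum of $Y_A$ is the diagonal of $Y$. Gibbs' inequality and operator monotonicity of the logarithm thus give

$$I(Y)\le D(Y\|\Delta)\le\log(1/P).$$

It follows that $I(\Pi\tau\Pi)\le h(P)$, contrary to our assumption. So $\mathcal E_D(\tau)>0$ by result 2.

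As in Ref. [9], distill the initial ebits from $O(n)$ extra copies. Then process $L$ blocks of $n$ copies, each supplying the ebits for the next. Taking $n\to\infty$ and then $L\to\infty$ gives the net rate without assistance. ∎

The following form is easier to apply.

**Lemma 3.** *Let $\tau=\sum_kY_k+J$ with $Y_k=\Pi Y_k\Pi\ge0$ and $J\ge0$. For positive weights with $\sum_k\alpha_k+\beta=1$,*

$$\mathcal E_D(\tau)\ge\sum_k\big[I(Y_k)+(\operatorname{tr}Y_k)\log\alpha_k\big]-(\operatorname{tr}J)\log(5/\beta).$$

*Proof.* By homogeneity take $\operatorname{tr}\tau=1$. Put $u_k=\operatorname{tr}Y_k$, $b'=\operatorname{tr}\Pi J$ and $b''=\operatorname{tr}J-b'=1-P$.

Every positive operator supported on $\Pi$ has $I\ge0$, because dephasing does not decrease entropy. Also, mixing lowers $I$ by at most the entropy of the mixing weights. This follows from concavity of the marginal entropy and from $S(\sum\pi_k\rho_k)\le\sum\pi_kS(\rho_k)+H(\pi)$.

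Apply both facts to $\Pi\tau\Pi=\sum_kY_k+\Pi J\Pi$. Lemma 2 and the grouping rule for entropy give

$$\mathcal E_D(\tau)\ge\sum_kI(Y_k)-H(u_1,u_2,\dots,b',b'')-2b''.$$

Bound the entropy by the cross-entropy with $(\alpha_1,\alpha_2,\dots,\beta/5,4\beta/5)$. Both $b'$ and $b''$ then have coefficient $-\log(5/\beta)$. ∎

When most copies are faulty, it is cheaper to reject many of them first by a local measurement.

**Lemma 4.** *Let $K\ge1$ and $R\ge4$ be integers. Suppose $\operatorname{tr}\tau\le1$ and $\tau\ge|v\rangle\langle v|$, where $|v\rangle=|v'\rangle\otimes|\Phi_{KR}\rangle$. Then*

$$\mathcal E_D(\tau)\ge I(|v\rangle\langle v|)-\|v\|^2\log(2K)-\frac{\log20}{K}.$$

*Proof.* Let $M=KR$, and let $|m\rangle$ denote the Schmidt bases of $v'$. Alice applies $\sum_m|m\rangle\langle m|\otimes U_m$, with independent Haar-random $U_m\in U(M)$. Bob applies the complex conjugate.

Averaging over the phases of the $U_m$ removes each block $|mm'\rangle\langle ll'|$ unless $(m,l)=(m',l')$ or $(m,m')=(l,l')$. A block $|mm\rangle\langle ll|$ with $m\ne l$ becomes proportional to $\Phi_M$, since $\mathbb E\,U\otimes\bar U=\Phi_M$. A diagonal block becomes isotropic if $m=m'$, and proportional to $\mathbb 1$ otherwise. The result is

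$$X\otimes\Phi_M+\sum_mc_m|mm\rangle\langle mm|\otimes(\mathbb 1-\Phi_M)+\sum_{m\ne m'}c_{mm'}|mm'\rangle\langle mm'|\otimes\mathbb 1,$$

with nonnegative coefficients. Here $X$ is the compression of $\langle\Phi_M|\tau|\Phi_M\rangle$ to the span of the $|mm\rangle$, so $X\ge|v'\rangle\langle v'|$.

Factor $\mathbb C^M=\mathbb C^K\otimes\mathbb C^R$. Both parties measure the first factor in the computational basis, and keep the rest if their outcomes agree. The first term always passes and becomes $X\otimes\Phi_R$. The other terms pass with probability $(KR^2-1)/(K^2R^2-1)\le1/K$ or $1/K$. The kept operator is therefore $Y_1+Y_2+J$, with

$$Y_1=|v'\rangle\langle v'|\otimes\Phi_R,\qquad Y_2=(X-|v'\rangle\langle v'|)\otimes\Phi_R,\qquad\operatorname{tr}J\le1/K.$$

We have $I(Y_1)=I(|v\rangle\langle v|)-\|v\|^2\log K$ and $I(Y_2)\ge(\operatorname{tr}Y_2)\log R\ge2\operatorname{tr}Y_2$. Apply Lemma 3 with $(\alpha_1,\alpha_2,\beta)=(\frac12,\frac14,\frac14)$. ∎

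### D. Distilling a pure component

Let $\phi$ have Schmidt probabilities $q_1\ge q_2\ge\cdots$. For $0<w\le1$, define

$$L(\phi,w)=\sum_iq_i\log_+(w/q_i).$$

Then $L(\phi,w)\ge S(\phi)+\log w$, with equality when $w\ge q_1$.

**Theorem 2 (Pure components).** *Every state $\rho\ge w\phi$ satisfies*

*(a) $\mathcal E_D(\rho)\ge wS(\phi)-h(w)-(1-w)\log5\ge wS(\phi)-\log6$;*

*(b) $\mathcal E_D(\rho)\ge w[L(\phi,w)-6.1]$.*

*Conversely, (c) there is a state with eigenvector $|\phi\rangle$ of eigenvalue $w$ for which $\mathcal E_D\le w[L(\phi,w)+3.9]$.*

*Proof.* (a) For $w=1$, use hashing. Otherwise apply Lemma 3 in the Schmidt bases of $\phi$, with $Y_1=w\phi$, $\alpha_1=w$ and $\beta=1-w$. The maximum of $h(w)+(1-w)\log5$ is $\log6$, attained at $w=1/6$.

(b) Set $K=\lceil3/w\rceil$, so that $3/w\le K\le4/w$, and let $M=4K$. The function $g(q)=-q\log(2Kq)$ increases up to its maximum at $q_*=1/(2eK)$. Hence $\bar g(q)=g(\min(q,q_*))$ is nondecreasing, and

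$$\bar g(q)\ge\max(g(q),0)\ge q[\log_+(w/q)-3].$$

Divide the Schmidt indices into consecutive blocks of length $M$, padding with zeros. Let $r_m=\min(q_{mM},q_*)$ and $\nu=M\sum_mr_m\le1$. Alice applies a filter that multiplies each nonzero amplitude $i$ in block $m$ by $\sqrt{r_m/q_i}\le1$.

The filtered pure component has squared Schmidt coefficients $wr_m$, each repeated $M$ times. Lemma 4 with $R=4$ gives

$$\mathcal E_D(\rho)\ge w\Big[M\sum_m\bar g(q_{mM})+\nu\log\nu\Big]-\frac{\log20}K.$$

By monotonicity, $M\bar g(q_{mM})$ is at least the sum of $\bar g(q_i)$ over block $m+1$. The omitted first block contributes at most $Mg(q_*)=2(\log e)/e$. Also $\nu\log\nu\ge-(\log e)/e$. Therefore

$$\frac{\mathcal E_D(\rho)}w\ge L(\phi,w)-3-\frac{3\log e}e-\frac{\log20}3>L(\phi,w)-6.1.$$

(c) Form the bands $B_0=\{i:q_i>w\}$ and $B_k=\{i:w2^{-k}<q_i\le w2^{1-k}\}$ for $k\ge1$. For each nonempty band, let $Q_k=\sum_{i\in B_k}q_i$, and let $\phi_k$ be the normalized restriction of $\phi$ to it. Put

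$$Y=\sum_kw2^{-k}\phi_k=\sum_{ij}Y_{ij}|ii\rangle\langle jj|.$$

Then $\operatorname{tr}Y\le2w$, $Y_{ij}\ge0$, and $\sum_{ij}Y_{ij}\le\sum_kw2^{-k}|B_k|\le1$. We can thus choose a mismatch state with $\eta_{ij}=\eta_{ji}\ge Y_{ij}$ for $i\ne j$.

The partial transpose of $Y+\eta$ has eigenvalues $Y_{ii}$ and $\eta_{ij}\pm Y_{ij}$, all nonnegative. Apply result 3 to $\rho=w\phi+(1-w)\eta$ and $\sigma=(Y+\eta)/(1+\operatorname{tr}Y)$:

$$\mathcal E_D(\rho)\le w\sum_kkQ_k+(1-w)\log(1-w)+\log(1+\operatorname{tr}Y).$$

For $i\in B_k$ we have $k\le1+\log_+(w/q_i)$. So the right side is at most $w[L(\phi,w)+1+2\log e]$, and $1+2\log e<3.9$. ∎

Under the eigenvector assumption of Ref. [1], the minimum of $\mathcal E_D$ is therefore $F[L(\psi,F)+O(1)]$ for every target and every fidelity.

### E. Removing all assumptions on the noise

**Theorem 3 (Certificates from fidelity alone).**

*(a) Equation (7) holds for every target and every fidelity.*

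*(b) Every state of fidelity $F$ satisfies Eq. (8).*

*(c) Let $\theta=p_1^{1/4}$, $\sqrt{F'}=\sqrt F-\theta/4$ and $\mu=2\log(F'/\theta)-10.5$. If $\sqrt F>\theta/4$ and $\mu>0$, every state of fidelity $F$ satisfies*

$$\mathcal E_D(\rho)\ge F'\,[S+\log F'-6.1-V/\mu].\tag{13}$$

*Proof.* (a) Lemma 1(i) supplies a pure component with $w=\|x\|^2$ and $wS(\phi)=\sum_ix_i^2\log(\|x\|^2/x_i^2)\ge\mathcal E_*(F)$. Theorem 2(a) gives the lower bound. For a minimizer $x$ of Eq. (6), the state $\rho_x$ is a pure state mixed with product states, so $\mathcal E_{\rm form}(\rho_x)\le\mathcal E_*(F)$.

(b) Set $K=\lceil3/F\rceil$ and $R=\lfloor1/(Kp_1)\rfloor$. If $R<4$, then $S_\infty+\log F<4$ and the claim is trivial. Otherwise $R\ge4/(5Kp_1)\ge F/(5p_1)$.

Apply to $\rho$ the LOCC channel that converts $\psi$ into $\Phi_{KR}$. Channels do not decrease fidelity, so a subsequent isotropic twirl produces a state $\tau\ge F\Phi_{KR}$. Lemma 4 gives

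$$\mathcal E_D(\rho)\ge F\log\frac R2-\frac{\log20}K\ge F\Big[S_\infty+\log F-\log10-\frac{\log20}3\Big].$$

The two constants sum to less than $4.8$.

(c) Take $x\in\mathcal X(F,1)$ from Lemma 1(i). Since $(x_i-\theta)_+\le x_i^2/(4\theta)$ and $s_1=\theta^2$,

$$\sum_is_i\min(x_i,\theta)\ge\sqrt F-\frac{s_1}{4\theta}=\sqrt{F'}.$$

Hence there is a vector $y$ with $0\le y_i\le\min(x_i,\theta)$ and $s\cdot y=\sqrt{F'}$. In particular $\|y\|^2\ge F'$.

Alice filters the Schmidt coefficients from $x$ to $y$, and the parties prepare a product state if the filter fails. Theorem 2(b) with $w=\|y\|^2$ gives

$$\mathcal E_D(\rho)\ge\sum_iG(y_i),\qquad G(z)=z^2\Big[\log\frac{F'^2}{z^2}-6.1\Big].$$

On $(0,\theta]$ we have $G''(z)=2[\log(F'^2/z^2)-6.1-3\log e]\ge2\mu$.

Expand around $y^0=\sqrt{F'}s$, whose entries also lie in $[0,\theta]$, and put $\delta=y-y^0$. The derivative is $G'(y_i^0)=2\sqrt{F'}s_i(-\log p_i+C)$, with $C$ independent of $i$. Because $s\cdot\delta=0$, we may replace $C$ by $-S$ in the linear term. Cauchy–Schwarz then yields

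$$\sum_iG(y_i)\ge\sum_iG(y_i^0)-2\sqrt{F'V}\,\|\delta\|+\mu\|\delta\|^2\ge\sum_iG(y_i^0)-\frac{F'V}\mu.$$

Finally, $\sum_iG(y_i^0)=F'[S+\log F'-6.1]$. ∎

To obtain Eq. (9), assume $S_\infty\ge aN$, $V\le cN$ and $F\ge2^{-aN/5}$. Then $F'/F=1-O(2^{-3aN/20})$ and $\mu\ge aN/10-O(1)$. Also $S\le N$ and $F\ge p_1$. Equation (13) and Theorem 2(c) give, as $N\to\infty$,

$$-6.1-\frac{10c}a-o(1)\ \le\ \frac{\min\mathcal E_D}F-(S+\log F)\ \le\ 3.9 .$$

For other targets, Eq. (6) can be evaluated up to a constant by convex optimization. Replacing $\|x\|^2$ by $e^3$ inside the logarithm makes each summand convex on $[0,1]$, and raises the objective by at most $3\log e$.

### F. Isotropic states

Finally, consider $\rho=F\Phi_d+(1-F)(\mathbb 1-\Phi_d)/(d^2-1)$ with $F\ge1/d$. By twirling, this state minimizes $\mathcal E_D$ at fidelity $F$ with $\Phi_d$.

**Theorem 4 (Depolarizing noise).** *For every $d$,*

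$$0\le\mathcal E_R-\mathcal E_D(\rho)\le(1-F)\log\frac{5d}{d-1}.$$

*If $d=2^n$, then also $\mathcal E_R-\mathcal E_D(\rho)\le1$.*

*Proof.* The first claim follows from Rains' bound and Theorem 2(a).

For the second, let $k\ge0$ be the least integer with $r=2^{-k}(1-F)/F\le1/2$. Rewriting Eq. (10) gives

$$\mathcal E_R=F\log(Fd)+(1-F)\log\frac{1-F}{1-1/d}\le F\log(Fd).$$

The claim is thus trivial if $Fd\le2$, which covers both $n=1$ and $k>n$. It is also trivial if $F=1$. In all remaining cases $\rho$ is distillable by result 2, so ebits may be borrowed as in Step 3.

The state is a mixture of products of $n$ Bell states, labelled by $2n$ bits. The zero label has probability $F$, and the other labels are equally likely. Measure $k$ pairs in the computational basis and keep the copy if Alice and Bob agree on each. The zero label always survives. The other surviving labels have total weight at most $rF$, and are uniform over the nonzero strings of the $2n-k$ unconstrained bits.

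Now read the label bits of the unmeasured pairs one at a time using Step 1, with local Hadamard gates for the phase bits. Discard a copy at its first nonzero bit. Each copy that survives is exactly $n-k$ Bell pairs.

Order the unconstrained bits with the tested ones first. The first nonzero position in a uniform nonzero string has mean at most 2, hence entropy at most 2. The outcome of the test is a function of this position and of whether the original label was zero. As in Step 2, the cost is therefore at most $F[(1+r)h(\tfrac1{1+r})+2r]$, while the yield is at least $F(n-k)$.

If $k=0$, then $F\ge2/3$, and the gap to Eq. (10) is at most $(1-F)(2+\log\frac43)<0.81$.

If $k\ge1$, then $1/4<r\le1/2$. Substituting $k=\log\frac{1-F}{Fr}$ gives

$$\mathcal E_D(\rho)\ge Fn-h(F)-\log(1-F)-F\gamma(r),\qquad\gamma(r)=(1+r)\log\Big(1+\frac1r\Big)+2r.\tag{14}$$

The function $\gamma$ is convex and is below $3.41$ at both $r=1/4$ and $r=1/2$. Since $d\ge4$, the gap is at most

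$$3.41F+\log(1-F)+0.42(1-F).$$

This concave function peaks at $1-F=(\log e)/2.99$, where it is below $0.92$. ∎

The 18-ebit example in the main text follows from Eqs. (10) and (14).
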